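\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ra{{\rangle}}
\def\la{{\langle}}
\def\Tr{\operatorname{Tr}}

\title{Exact Linear-Size Error Correction Schemes \\ of Rate One for Fully-Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study encoding circuits for $n$-qubit channels with error operators $W^{\otimes n}$, where $W$ is any $2\times 2$ unitary matrix. The known recursive scheme has $O(n)$ gates but protects only half of the qubits. Schemes based on the Schur transform have rate tending to one, but the published circuits have superlinear size, and the smallest of them are approximate.

We construct an encoder that protects $n-O(\log^2 n)$ qubits with zero error, using $O(n)$ gates and depth $O(\log^2 n)$. It adapts Knuth's balancing of binary words to spins, and it rests on an exact measurement of total spin in linear size and logarithmic depth. We also show that the least depth needed to protect $n-r$ qubits is $\Theta(\log(n/r))$ when $n^{\varepsilon}\le r\le n/2$.

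Furthermore, we settle the cost of the three-qubit encoder on which the recursive scheme is built. Li, Li, Pelejo and Stanish implemented it with six CNOT gates. We show that five are sufficient and necessary.
\end{abstract}

\maketitle

\section{Introduction}

A quantum computer is never perfectly isolated, and its interaction with the environment degrades the information it holds. When this interaction has a symmetry, the data can be placed in a part of the state space that the errors do not affect. Decoherence free subspaces and noiseless subsystems are the standard forms of this idea \cite{ZR,LCW,KLV,KBLW}.

We consider channels with fully-correlated noise,
\begin{equation}\label{channel}
\Phi(\rho)=\int W^{\otimes n}\rho\,(W^{\otimes n})^\dagger\,d\mu(W),
\end{equation}
where $\mu$ is an arbitrary probability measure on $U(2)$. They describe a small register in a slowly varying field, and also communication between parties with no common reference frame. The largest space that can be protected for every $\mu$ was determined in \cite{LNPS}. Its dimension is of order $2^n/n$, so only about $\log_2 n$ qubits have to be given up. The difficulty is to reach a large protected space with a small circuit.

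In \cite{Tomita}, one three-qubit encoder is applied recursively to protect $k$ qubits out of $2k+1$; see \cite{Utkan} for qudits. Li, Li, Pelejo and Stanish \cite{LLPS} corrected the circuit for this encoder and decomposed it into six CNOT gates and eight one-qubit gates. The resulting scheme is exact and has linear size, but its rate tends to $1/2$. Encoding blocks of a fixed size separately raises the rate only to another constant below $1$. Skotiniotis, D\"ur and Kraus \cite{SDK} obtained rate tending to $1$ with linearly many gates when the errors form a finite group, which is not the case in (\ref{channel}).

For the full group, high rates are reached through the Schur transform. The circuit of Bacon, Chuang and Harrow \cite{BCH} has $n\,\mathrm{polylog}(n/\epsilon)$ gates for error $\epsilon$. Prakash, Sureshbabu, Buts and Chakrabarti \cite{PSBC} recently obtained a gate count of the same form with depth $\mathrm{polylog}(n/\epsilon)$. Kirby and Strauch \cite{KS} gave an exact decomposition into $O(n^3)$ two-level gates.

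In this paper, we show that zero error, linear size and rate tending to $1$ can be achieved together. We know of no earlier scheme with these three properties. Our main result, Theorem \ref{main}, protects $n-O(\log^2n)$ qubits with $O(n)$ gates and depth $O(\log^2 n)$. A second choice of its parameter protects $n-O(n^\varepsilon)$ qubits in depth $O(\log n)$. No Schur transform is used. The starting point is instead Knuth's method \cite{Knuth} for balancing a binary word, in which one complements a suitable prefix and records its length. We divide the qubits into two sets of equal spin, couple these sets to spin zero, and record the few choices made on the way.

In Section 2, we determine the CNOT cost of the three-qubit encoder and then construct the $n$-qubit scheme. In Section 3, we prove a lower bound on depth that matches the construction over a wide range of redundancies. Section 4 gives a summary and some open problems. The longer verifications are in the appendices. All results are theoretical, and no experiments are reported.

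\section{The encoding schemes and their gate counts}

Our circuits consist of arbitrary one-qubit gates and CNOT gates between any two qubits. An $n$-qubit encoder acts on $k$ data qubits, $n-k$ ancilla qubits and possibly some work qubits. The ancilla and work qubits start in $|0\ra$. The work qubits must return to $|0\ra$ and do not enter the channel. We call $n-k$ the \emph{redundancy}. Logarithms have base $2$.

For a set $B$ of qubits, put $J_a=\frac12\sum_{i\in B}\sigma_a^{(i)}$ and $R_a(\theta)=e^{-i\theta J_a}$, where $a=x,y,z$. The state space of $B$ is $\bigoplus_j V_j\otimes M_j$. Here $V_j$ is the spin-$j$ representation, with standard basis $|j,m\ra$, and the $J_a$ act trivially on $M_j$ \cite{Edmonds}. The eigenvalue $m$ of $J_z$ is the \emph{weight}. We say that $B$ is \emph{aligned with spin $j$} if its state lies in $|j,j\ra\otimes M_j$. A state of spin $0$ is a \emph{singlet}. We use two standard facts.
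\begin{itemize}
\item[(i)] A disjoint union of aligned sets is aligned, and the spins add.
\item[(ii)] If a disjoint union has spin $j$, then its state has only components in which the spins of the parts sum to at least $j$.
\end{itemize}

\subsection{Three-qubit case}

As in \cite{Tomita,LLPS}, a three-qubit encoder is a unitary $U\in U(8)$ such that
\begin{equation}\label{three}
U^\dagger W^{\otimes3}U\big(|0\ra|\psi\ra|v\ra\big)=|0\ra|\psi\ra\big(\mu_WW|v\ra\big)
\end{equation}
for all $W\in U(2)$ and all states $|\psi\ra,|v\ra$, with $|\mu_W|=1$. We call its inputs the ancilla, data and gauge qubits.

\begin{theorem}\label{five}
The minimum number of CNOT gates in a circuit satisfying {\rm(\ref{three})} is five.
\end{theorem}

A \emph{reflection} is a one-qubit operator $\mathbf n\cdot\boldsymbol\sigma$ with $\mathbf n$ a real unit vector. A controlled reflection is one CNOT gate conjugated by one-qubit gates. Write $C_{ab}(A)$ for $A$ on qubit $b$ controlled by qubit $a$, and let $H$ be the Hadamard gate. Put
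\[
A_1=\frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix},\qquad
A_2=\frac1{\sqrt2}\begin{pmatrix}-1&1\\1&1\end{pmatrix},
\]
\[
U=C_{21}(\sigma_x)\,(\sigma_x\otimes A_2\otimes I)\,C_{13}(\sigma_x)\,C_{23}(\sigma_z)\,C_{12}(H)\,C_{21}(A_1).
\]
This circuit has five controlled reflections. The two gates applied first fix $|00\ra$ and send $|01\ra$ to $(|01\ra+|10\ra-|11\ra)/\sqrt3$. With $|s\ra=(|01\ra-|10\ra)/\sqrt2$, the remaining gates send
\[
|ab\ra|v\ra\mapsto(\sigma_x^a\sigma_z^b\otimes I)|s\ra\otimes\sigma_x^a\sigma_z^b|v\ra .
\]
Since $\sigma_x\sigma_z=-i\sigma_y$, we get
\[
U|00\ra|v\ra=|s\ra|v\ra,\qquad
U|01\ra|v\ra=\tfrac1{\sqrt3}\big(\boldsymbol\sigma^{(1)}\cdot\boldsymbol\sigma^{(3)}\big)|s\ra|v\ra .
\]
The operator $\boldsymbol\sigma^{(1)}\cdot\boldsymbol\sigma^{(3)}$ commutes with $W^{\otimes3}$, so (\ref{three}) holds with $\mu_W=\det W$. Appendix 1 proves that four CNOT gates do not suffice.

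The circuit follows the pattern of \cite{Tomita,LLPS}, with two controlled gates followed by three CNOT gates. The saving comes from making both controlled gates reflections, and it lowers the cost of the recursive encoder from $6k$ to $5k$ CNOT gates. If $|\psi\ra$ is known in advance, the first two gates only prepare a two-qubit state and can be replaced by one CNOT gate; compare the state preparation circuit in \cite{Quiroz}. Theorem \ref{five} concerns unknown inputs.

\subsection{The $n$-qubit case}

On an $n$-qubit singlet, $W^{\otimes n}$ acts as the scalar $(\det W)^{n/2}$. Hence an encoder whose outputs are singlets is decoded by its inverse, after any number of uses of the channel. We take $n$ even. For odd $n$, one qubit can be left idle.

\begin{theorem}\label{main}
Let $n$ be even, let $t$ be an integer with $2\le t\le n^{1/3}$, and put $L=\lceil\log n/\log t\rceil$. There is an encoder whose output is exactly an $n$-qubit singlet for every data state, and which has
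\[
\text{redundancy } O(Lt\log n),\qquad O(n)\text{ gates},\qquad \text{depth } O(L\log n).
\]
The implied constants are absolute. In particular, $t=2$ gives redundancy and depth $O(\log^2n)$.
\end{theorem}

Each data qubit must meet a CNOT gate, since otherwise it is exposed to $W$. So the gate count has optimal order. The construction uses two operations, which are built in Appendices 2 and 3. In both statements the work qubits are restored exactly, and $\log N$ is read as $1$ when $N=1$.

\begin{lemma}[Alignment]\label{align}
For a block of $N$ qubits, there is a circuit with $O(N)$ gates and depth $O(\log N)$ that implements an isometry $\sum_\gamma|\gamma\ra\otimes E_\gamma$ with the following properties. The label $\gamma$ has $O(\log N)$ bits, and each $E_\gamma$ maps $V_j\otimes M_j$ into $|j,j\ra\otimes M_j$ for every $j$.
\end{lemma}

After this operation the spin equals the weight. Copying the weight and undoing the operation therefore measures the total spin exactly.

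\begin{lemma}[Pairing]\label{pair}
There is a circuit with $O(N)$ gates and depth $O(\log N)$ with the following property. Suppose that control registers specify a number $j$ and two disjoint subsets $P,Q$ of $N$ qubits, and that $P$ and $Q$ are both aligned with spin $j$. Then the circuit replaces $|j,j\ra|j,j\ra$ by the singlet in $V_j\otimes V_j$ and changes nothing else.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Start with an even number $k\le n$ of data qubits and a \emph{record} of fresh qubits. Every outcome and choice below is written coherently into the record, and nothing is measured. We describe the state for each basis value of the record.

The $k$ positions are divided into two sets $P$ and $Q$, an active block $B$, and $f$ free qubits. We maintain the following conditions.
\begin{itemize}
\item[(a)] The free qubits are in the state $|0\ra$.
\item[(b)] $P$ and $Q$ are aligned, with spins $j_P$ and $j_Q$ determined by the record.
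\item[(c)] With $\delta=j_P-j_Q$, the spin of $B$ is at least $|\delta|-f/2$ in every component of the state.
\end{itemize}
Initially $B$ contains all $k$ qubits, and the conditions hold trivially. While $|B|\ge t$, perform the following round.
\begin{enumerate}
\item Split $B$ into $t$ blocks of size $\lfloor|B|/t\rfloor$ and fewer than $t$ remaining qubits. Swap each remaining qubit with a fresh record qubit, declare it free, and update $f$.
\item Apply Lemma \ref{align} to each block. Record the labels $\gamma$ and the spins, which can now be read from the weights.
\item Move a block of largest spin to the first position and make it the new active block. Let $j_1,\dots,j_t$ be the spins in the new order.
\item Assume $\delta\ge0$, exchanging the roles of $P$ and $Q$ otherwise. Put
\[
\delta_i=\delta-(j_2+\dots+j_i)+(j_{i+1}+\dots+j_t),\qquad 1\le i\le t.
\]
Take the first $i$ with $\delta_i\le j_1+f/2$. Add blocks $2,\dots,i$ to $Q$ and blocks $i+1,\dots,t$ to $P$.
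\end{enumerate}

Steps 1 and 2 preserve the spin of each of the $t$ blocks. Thus (c) and fact (ii) give $\delta\le j_1+\dots+j_t+f/2$ for the updated $f$. This says that $\delta_t\le j_1+f/2$, so the index $i$ exists. If $i=1$, then $\delta_i\ge0$. If $i>1$, then
\[
\delta_i=\delta_{i-1}-2j_i>j_1+f/2-2j_1\ge-j_1-f/2 .
\]
In both cases $|\delta_i|\le j_1+f/2$. By fact (i), the sets $P$ and $Q$ remain aligned, and the new difference of their spins is $\delta_i$. So (a)--(c) are preserved.

After at most $L$ rounds we have $|B|<t$. Swap these qubits into the record too and declare them free. Now (c) gives $|\delta|\le f/2$. Moreover,
\[
2\delta\equiv|P|+|Q|=k-f\equiv f \pmod 2 .
\]
We can therefore add $f/2-\delta$ free qubits to $P$ and the other $f/2+\delta$ to $Q$. The two sets now cover all $k$ positions and are aligned with the same spin. Lemma \ref{pair} turns their state into a singlet.

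The record has at most $\ell=O(Lt\log n)$ qubits, where $\ell$ can be fixed independently of $k$. Take $k=n-4\ell$; if this is not positive, there is nothing to prove. The singlet space of four qubits has dimension two, so a fixed circuit encodes each record qubit into a four-qubit singlet. The final state is a sum of tensor products of singlets, and hence is a singlet on $n$ qubits.

It remains to count gates. The positions and sizes of the blocks do not depend on the record. In a round, the alignments run in parallel, with $O(|B|)$ gates and depth $O(\log n)$. Step 3 has the same cost when done by a binary tree of controlled swaps. Since $|B|$ shrinks by a factor of at least $t$ in each round, these steps use $O(n)$ gates in total.

The choices in steps 3 and 4 are made by comparing all pairs of spins and computing all the $\delta_i$ in parallel with carry-save adders. This takes $O(t^2\log n)$ gates and depth $O(\log n)$ per round, and $Lt^2\log n=O(n)$. Finally, copying the membership bits of $P$ and $Q$ to work qubits, pairing, erasing these copies and encoding the record take $O(n)$ gates and depth $O(\log n)$.
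\end{proof}

\section{Encoders of small depth}

We now bound the depth of any exact scheme, with no restriction on the decoder or on the number of work qubits. Let $V$ be the isometry implemented by the encoder. If (\ref{channel}) can be corrected for every $\mu$, the Knill--Laflamme conditions \cite{KL} say that $V^\dagger W^{\otimes n}V$ is a scalar for every $W$. Write $Z_i=\sigma_z^{(i)}$. Differentiating at $W=I$ shows that
\begin{equation}\label{scalar}
V^\dagger(Z_1+\dots+Z_n)V \text{ is a scalar.}
\end{equation}

\begin{theorem}\label{depth}
An encoder of depth $D$ that satisfies {\rm(\ref{scalar})} has redundancy at least $2^{-12D}n/162$.
\end{theorem}

\begin{proof}
Let $U$ be the circuit, $\Pi=VV^\dagger$ and $\rho=\Pi/2^k$. For a channel qubit $i$, let $B_i$ be the set of input wires in its backward light cone. Let $S_i$ be the set of channel qubits $l$ with $B_l\cap B_i\neq\emptyset$. Then $|S_i|\le4^D$. Fix $i$, let $\rho_i$ be the marginal of $\rho$ on $S_i$, and put $\epsilon=\|\rho_i-I/2^{|S_i|}\|_1$.

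The code space, with the work qubits in $|0\ra$, is defined by the commuting projections $U|0\ra\la0|_aU^\dagger$, where $a$ runs over the input wires that carry no data. Those with $a\notin B_i$ commute with $Z_i$. The product of the others acts only on $S_i$ and on work qubits, and it accepts $\rho$ with certainty. Since $\|Z_i\rho_iZ_i-\rho_i\|_1\le2\epsilon$, it follows that $\Tr\big((I-\Pi)Z_i\rho Z_i\big)\le\epsilon$. By the Cauchy--Schwarz inequality,
\[
\big|\Tr\big(\rho Z_i(I-\Pi)Z_l\big)\big|\le\sqrt\epsilon\qquad\text{for all } l.
\]

The operator $A_l=V^\dagger Z_lV$ acts only on data qubits in $B_l$. Let $\tau$ be the normalized trace on the data. By (\ref{scalar}), the covariances $\tau(A_iA_l)-\tau(A_i)\tau(A_l)$ sum to zero over $l$, and they vanish for $l\notin S_i$. Also $\tau(A_iA_l)=\Tr(\rho Z_i\Pi Z_l)$. For $l\in S_i$ we have $|\tau(A_l)|\le\epsilon$, and $|\Tr(\rho Z_iZ_l)|\le\epsilon$ unless $l=i$. Hence
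\[
0\ge1-4^D\big(\sqrt\epsilon+\epsilon+\epsilon^2\big),
\]
which forces $\epsilon\ge16^{-D}/9$. By Pinsker's inequality, the entropy of $\rho_i$ is at most $|S_i|-2^{-8D}/162$.

Each $S_i$ meets at most $16^D$ of the sets $S_l$, so we can choose $n/16^D$ or more of them that are pairwise disjoint. The entropy of $\rho$ is $k$. Subadditivity now gives $k\le n-2^{-12D}n/162$.
\end{proof}

\begin{corollary}
Fix $0<\varepsilon<1$. For large even $n$ and $n^\varepsilon\le r\le n/2$, the least depth of an exact encoder with redundancy at most $r$ is $\Theta(\log(n/r))$. This order is attained with $O(n)$ gates.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{depth}, since the depth is also at least $1$. For the upper bound, let $b\le n$ be even and sufficiently large. Split the qubits into blocks of even sizes $N$ with $b\le N<2b$. Apply Theorem \ref{main} to each block with $t=\lfloor N^{\varepsilon/3}\rfloor$, so that $L=O(1/\varepsilon)$. The depth is $O(\log b)$, and the total redundancy is $O(nb^{\varepsilon/2-1})$. This is at most $r$ for some $b=O\big((n/r)^{1/(1-\varepsilon/2)}\big)$, and such a $b$ is $o(n)$.
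\end{proof}

\section{Conclusion and further research}

We showed that fully-correlated noise can be corrected exactly at a rate tending to $1$, with a gate count of the same order as that of the rate-$1/2$ recursive scheme. We found the optimal order of the depth for every redundancy between $n^\varepsilon$ and $n/2$. We also proved that the three-qubit encoder costs exactly five CNOT gates. The following questions remain.

\begin{enumerate}
\item Our redundancy is $O(\log^2n)$, while the dimension bound is $\log n-O(1)$. Can an exact encoder of linear size have redundancy $O(\log n)$?
\item The constants in our proof of Theorem \ref{main} are very large, so the recursive scheme remains the better choice for present devices. It would be useful to reduce them.
\item We use $O(n)$ work qubits and gates between distant qubits. What is possible without work qubits, or on a line?
\item Does the balancing method extend to errors $W^{\otimes n}$ with $W\in U(d)$?
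\end{enumerate}

\section*{Appendix 1. Four CNOT gates do not suffice for three qubits}

For reflections $A,B$ on different wires, put $G(A,B)=(I+A+B-AB)/2$. This involution is $B$ controlled by $A$, and also $A$ controlled by $B$. It commutes with $A$ and $B$, which we call its \emph{axes}. Suppose that an encoder has $c\le4$ CNOT gates. Moving all one-qubit gates to the input leaves a product $U'=G_c\cdots G_1$ of gates of this form.

Let $S$ be the four-dimensional space of spin $1/2$. The operator
\[
R=-\tfrac13\big(\boldsymbol\sigma^{(1)}\cdot\boldsymbol\sigma^{(2)}+\boldsymbol\sigma^{(1)}\cdot\boldsymbol\sigma^{(3)}+\boldsymbol\sigma^{(2)}\cdot\boldsymbol\sigma^{(3)}\big)
\]
equals $1$ on $S$ and $-1$ on $S^\perp$. Condition (\ref{three}) has two consequences.
\begin{itemize}
\item[(a)] $U'ZU'^\dagger=R$ for some reflection $Z$ on the ancilla wire.
\item[(b)] If $A$ is a reflection on another wire, then $U'AU'^\dagger$ commutes with $R$. For the data wire, its restriction to $S$ is traceless and commutes with the $J_a$. For the gauge wire, this restriction is $2\,\mathbf n\cdot\mathbf J$ for a unit vector $\mathbf n$.
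\end{itemize}
Both properties survive if all gates are conjugated by the same $W^{\otimes3}$.

\medskip\noindent\textit{Step 1: the shape of the circuit.}
A traceless Hermitian involution supported on two wires cannot commute with $R$. Indeed, expanding in Pauli matrices on the third wire shows that it would commute with the $J_a$ of the pair. It would then be $\pm1$ on the singlet and $\pm1$ on the triplet, so its trace would be nonzero.

Let $G_i$ be the first gate on the ancilla wire, and let $q$ be the wire that $G_i$ does not touch. Since $R$ acts on all three wires, some later gate touches $q$. Let $G_l$ be the first such gate, and let $A$ be its axis on $q$. Then $A$ commutes with $G_l\cdots G_1ZG_1\cdots G_l$. Hence
\[
O=G_c\cdots G_{l+1}AG_{l+1}\cdots G_c
\]
commutes with $R$, and so it acts on all three wires. At least two gates must therefore follow $G_l$. This forces $c=4$, $i=1$ and $l=2$, and then $O=U'AU'^\dagger$. Moreover, $G_3$ joins $q$ to a wire $p$, and $G_4$ joins the third wire $r$ to $p$ or $q$.

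We may assume that the axis of $G_4$ on $r$ is $\sigma_z$. If $u$ is its other axis, then
\begin{equation}\label{blocks}
O=|0\ra\la0|_r\otimes O'+|1\ra\la1|_r\otimes uO'u,\qquad O'=G_3AG_3 .
\end{equation}

\noindent\textit{Step 2: the eigenvectors of $O$.}
Let $s_\pm,t_\pm$ be the basis of $S$ with weights $\pm1/2$ in which the pair $\{p,q\}$ is a singlet or a triplet, respectively. Let $w_\pm$ be the vectors of spin $3/2$ and weight $\pm1/2$. The compression of $\sigma_z^{(r)}$ to $S$ has the distinct eigenvalues $\pm1$ on $s_\pm$ and $\mp1/3$ on $t_\pm$. Since $O$ commutes with $R$ and $\sigma_z^{(r)}$, these four vectors are eigenvectors of $O$.

The component of $\sigma_z^{(r)}t_\pm$ in $S^\perp$ is a nonzero multiple of $w_\pm$. So $w_\pm$ is an eigenvector of $O$ with the same eigenvalue as $t_\pm$. The remaining vectors $|000\ra$ and $|111\ra$ are separated by $\sigma_z^{(r)}$, so they are eigenvectors too. Below we replace $A$ by $-A$ when convenient.

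\medskip\noindent\textit{Step 3: $q$ is not the data wire.}
Otherwise, by (b), we may take $O=-1$ on $s_\pm$ and $O=1$ on $t_\pm,w_\pm$. As $\Tr O=0$, we get $O=-1$ on $|000\ra$ and $|111\ra$. The two blocks in (\ref{blocks}) are then
\[
\tfrac12(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y)\mp\tfrac12(\sigma_z\otimes I+I\otimes\sigma_z).
\]
Their partial traces over the wire of $u$ differ. This is impossible for $O'$ and $uO'u$.

\medskip\noindent\textit{Step 4: $q$ is not the gauge wire.}
Otherwise, by (b), we may take $O=\pm1$ on the whole space of weight $\pm1/2$. Both blocks in (\ref{blocks}) are traceless, which gives $O=-\sigma_z^{\otimes3}$. Thus $O'=-\sigma_z\otimes\sigma_z$, and $u$ anticommutes with $\sigma_z$. Write $G_3=G(A',B')$ with $A'$ on $q$. Then
\[
O'=\tfrac12(A+A'AA')+\tfrac12B'(A-A'AA').
\]
It follows that $A$ and $B'$ are $\pm\sigma_z$, and that $A'$ anticommutes with $\sigma_z$. So $G_3$ and $G_4$ permute the computational basis up to phases.

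The $+1$ eigenspace of $O$ in $S$ is
\[
E=\{c_1|100\ra+c_2|010\ra+c_3|001\ra: c_1+c_2+c_3=0\}.
\]
Feed the gauge wire with the $+1$ eigenvector of $A$, and feed the data wire with either eigenvector of the axis of $G_1$ on that wire. After $G_1$ and $G_2$, we obtain two orthogonal product states, and both lie in $G_3G_4E$.

On the other hand, $G_3G_4$ sends $|100\ra,|010\ra,|001\ra$ to phase multiples of three basis vectors with the same bit on $q$. Up to bit flips, their other two bits are $00$, $01$ and $10$. A combination of these is a product state exactly when its coefficient of $01$ or of $10$ vanishes. Since $c_1+c_2+c_3=0$, the space $G_3G_4E$ has exactly two product states up to phase, and their inner product has modulus $1/2$. This contradiction completes the proof of Theorem \ref{five}. \qed

\section*{Appendix 2. Basic circuits of linear size and logarithmic depth}

Fix $N\ge2$. A \emph{register} has $O(\log N)$ qubits. Call an operator $M$ \emph{cheap} if it is the block of a circuit with $O(N)$ gates and depth $O(\log N)$ in which the work qubits start and end in $|0\ra$. Any new output registers also start in $|0\ra$. Such an $M$ need not be an isometry. Adjoints, complex conjugates and products of boundedly many cheap operators are cheap. So are the following standard operations.

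\medskip\noindent\textit{Arithmetic.}
Sums, products, comparisons, square roots and arctangents, to $\ell$ bits, have Boolean circuits of size polynomial in $\ell$ and depth polylogarithmic in $\ell$ (see \cite{Reif}). Their reversible versions on registers are therefore cheap. So is the exact Fourier transform on a register.

\medskip\noindent\textit{Weights and rotations.}
A carry-save tree \cite{Wallace} adds $N$ bits with $O(N)$ gates in depth $O(\log N)$. Hence we can cheaply add the eigenvalue of $2J_a$ to a register, even for a subset of qubits specified by control bits. Computing this value, using it and erasing it gives the projection $\Pi_m$ onto weight $m$. It also gives $R_a(\theta)$ when $\theta/2\pi$ is a dyadic number held in a register.

\medskip\noindent\textit{Tables.}
Conversion between the binary and unary forms of a number of size $O(N)$ is cheap, by binary trees. Let $|\eta_l\ra$ be states supported on the first $d_l$ basis vectors, where $\sum_ld_l=O(N)$. Then $|l\ra|0\ra\mapsto|l\ra|\eta_l\ra$ is cheap. To see this, write $l$ in one-hot form. Use its $l$th bit to place an excitation at the root of a tree of two-qubit rotations with $d_l$ leaves. This prepares $|\eta_l\ra$ in one-hot form, and we convert back to binary (compare \cite{ZLY}). Taking $d_l=2$, we can multiply amplitudes by any numbers in the unit disc that depend on a register with $O(N)$ values.

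\medskip
The next lemma is exact amplitude amplification \cite{BHMT} in its oblivious form \cite{BCCKS}.

\begin{lemma}\label{amp}
Let $M$ be cheap, and let $\mathcal H_j$, $0\le 2j\le N$, be orthogonal subspaces. Suppose that $M^\dagger M\psi=a_j^2\psi$ for $\psi\in\mathcal H_j$, where $a_j\ge c>0$ for an absolute constant $c$. Suppose also that $j$ can be read cheaply from the vectors in $M\mathcal H_j$. Then a circuit with $O(N)$ gates and depth $O(\log N)$ acts as $M/a_j$ on each $\mathcal H_j$ and restores its work qubits exactly.
\end{lemma}

\begin{proof}
Choose a constant $\ell$ with $a=\sin\theta\le c$, where $\theta=\pi/(4\ell+2)$. Multiply the output by $a/a_j$ using a table. This gives a cheap $M'$ with $M'^\dagger M'\psi=a^2\psi$ on $\bigoplus_j\mathcal H_j$.

Let $C$ be the circuit for $M'$. Let $\Pi_{\rm in}$ test that all work qubits and new registers are zero, and let $\Pi_{\rm out}$ test that the work qubits are zero. For a unit vector $\psi$ in $\bigoplus_j\mathcal H_j$, we have $\Pi_{\rm in}C^\dagger\Pi_{\rm out}C|\psi,0\ra=a^2|\psi,0\ra$. So the operator
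\[
C(2\Pi_{\rm in}-I)C^\dagger(I-2\Pi_{\rm out})
\]
preserves the plane spanned by $C|\psi,0\ra$ and $\Pi_{\rm out}C|\psi,0\ra$, and rotates it by $2\theta$. Since $(2\ell+1)\theta=\pi/2$, applying it $\ell$ times after $C$ gives $|M'\psi/a,0\ra$.
\end{proof}

\section*{Appendix 3. Construction of the alignment and pairing circuits}

We first build operators that succeed with probability bounded below by a constant. We then arrange that this probability depends only on $j$, so that Lemma \ref{amp} applies. All operators act on a set of at most $N$ qubits through functions of $J_x,J_y,J_z$, so they act trivially on the spaces $M_j$. The constants $c,c_1,C_0$ below are positive and absolute.

\subsection*{A quadrature rule}
We use the rule of Driscoll and Healy \cite{DH} in the following form. Let $T$ be the least power of two with $T\ge4N+4$, and let $\beta_b=2\pi b/T$ for $0\le b<T$. Put
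\[
s(\beta)=\frac4\pi\sum_{l=1}^{N+1}\frac{\sin(2l-1)\beta}{2l-1},\qquad p_b=\frac{\pi}{2T}\,s(\beta_b)\sin\beta_b .
\]
We have $s'(\beta)=\frac2\pi\sin((2N+2)\beta)/\sin\beta$. On $[0,\pi/2]$, the lobes of $s'$ alternate in sign and decrease in area, and the first has area at most $2$. By symmetry, $0\le s\le2$ on $[0,\pi]$. Hence $|s|\le2$ everywhere, and $p_b\ge0$.

For an even trigonometric polynomial $F$ of degree at most $N$,
\begin{equation}\label{quad}
\sum_bp_bF(\beta_b)=\frac12\int_0^\pi F(\beta)\sin\beta\,d\beta .
\end{equation}
Indeed, $s$ is a Fourier partial sum of the sign function on $(-\pi,\pi)$, and $F(\beta)s(\beta)\sin\beta$ has degree less than $T$.

\subsection*{A filter for aligned states}
The following is a version of the classical integral formula for angular momentum projections.

\begin{lemma}\label{filter}
There is a cheap operator $\Lambda=\bigoplus_j\lambda_j|j,j\ra\la j,j|\otimes I$ with $\lambda_j\ge c$.
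\end{lemma}

\begin{proof}
Compute the weight $m$, and reject if $m<0$. Let $K$ be the largest number of the form $2^l-1$ with $K\le m$. Then $2m+1\le4(K+1)$. Define vectors $u,v\in\mathbb C^T$ by
\[
u_b=\Big(\frac{1+e^{i\beta_b}}2\Big)^K,\qquad v_b=u_b\sin\beta_b .
\]
Each is the Fourier transform of a vector supported on at most $K+3$ cyclically consecutive entries. The possible values of $K+3$ sum to $O(N)$, so the normalized vectors can be prepared cheaply by tables. With $\kappa=4^{-K}\binom{2K}K\le(K+1)^{-1/2}$, we have
\[
\|u\|^2=T\kappa,\qquad
\|v\|^2\le4\sum_b\Big(\cos^{2K}\frac{\beta_b}2-\cos^{2K+2}\frac{\beta_b}2\Big)=\frac{2T\kappa}{K+1}.
\]
Hence $\|u\|\|v\|\le\sqrt2\,T/(K+1)$.

Prepare $u/\|u\|$ in a work register and multiply by $s(\beta_b)/2$. Apply $R_y(\beta_b)$ to the given set and also to $2m-2K$ work qubits. Projecting the latter onto $|0\ra$ contributes $\cos^{2m-2K}(\beta_b/2)$. Now project the register onto $v/\|v\|$, project the set onto weight $m$, and erase $K$ and $m$.

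Write $d^j(\beta)=\la j,m|R_y(\beta)|j,m\ra$, so that $d^m(\beta)=\cos^{2m}(\beta/2)$. The product $d^md^j$ is an even trigonometric polynomial of degree at most $N$. By (\ref{quad}) and the orthogonality relations \cite{Edmonds}, the vector $|j,m\ra$ is multiplied by
\[
\frac{T}{\pi\|u\|\|v\|}\sum_bp_b\,d^m(\beta_b)d^j(\beta_b)=\frac{T\,\delta_{jm}}{\pi\|u\|\|v\|(2m+1)} .
\]
For $j=m$, this is at least $1/(4\sqrt2\pi)$.
\end{proof}

\subsection*{Finding the direction of the spin}
We measure all three components of $\mathbf J$ coarsely, in the spirit of Arthurs and Kelly \cite{AK}. Let $\Delta\ge1$ be a power of two. Put $\chi(\nu)=\cos(\pi\nu/2\Delta)$ for $|\nu|\le\Delta$, and $\chi(\nu)=0$ otherwise. The vectors
\[
\xi_\nu=\sum_{w\in\Delta\mathbb Z}\chi(\nu-w)|w\ra
\]
form a curve of unit vectors with speed $\pi/2\Delta$.

Let $F_a$ be the isometry that attaches $\xi_\nu$ to each eigenvector of $J_a$ with eigenvalue $\nu$. It is cheap. Write $\nu=q\Delta+r$ with $0\le r<\Delta$, prepare a qubit $\cos(\pi r/2\Delta)|0\ra+\sin(\pi r/2\Delta)|1\ra$, and set $w=q\Delta$ or $(q+1)\Delta$ according to its value. That qubit is then erased using $w$ and $\nu$. Write
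\[
F_zF_yF_x=\sum_{\mathbf w\in(\Delta\mathbb Z)^3}|\mathbf w\ra\otimes K_{\mathbf w}.
\]

Let $\mathbf n=\mathbf w/|\mathbf w|$, chosen arbitrarily if $\mathbf w=0$. From $O(\log N)$ bits of its spherical angles, we obtain a cheap rotation $R_{\mathbf w}$ with $R_{\mathbf w}^\dagger J_zR_{\mathbf w}=\mathbf n'\cdot\mathbf J$ and $|\mathbf n'-\mathbf n|\le1/N$. Define the cheap operator
\[
A_\Delta=\sum_{\mathbf w,m}|\mathbf w,m\ra\otimes\Lambda\,R_y(\pi/2\Delta)\,\Pi_m\,R_{\mathbf w}K_{\mathbf w}.
\]
On $V_j$ it has the form $\sum_\gamma|\gamma\ra\otimes|j,j\ra\la\phi_\gamma|$, where $\gamma=(\mathbf w,m)$. For $\nu\ge0$, let $\Delta(\nu)\ge1$ be the least power of two whose square is at least $\nu$.

\begin{lemma}\label{direction}
Let $\Delta=\Delta(\nu)$ with $j/2\le\nu\le j$. Let $\Gamma_j$ be the set of pairs $(\mathbf w,m)$ with $0\le j-m\le C_0$ and $\big||\mathbf w|-j\big|\le C_0\Delta$. For suitable constants $C_0$ and $c_1$,
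\[
\sum_{\gamma\in\Gamma_j}|\phi_\gamma\ra\la\phi_\gamma|\ge c_1I\quad\text{on }V_j .
\]
\end{lemma}

\begin{proof}
The case $j=0$ is immediate. Otherwise $j/2\le\Delta^2\le4j$. For $b\ne a$, the matrix of $J_b$ in the eigenbasis of $J_a$ has nonzero entries only next to the diagonal, and these have modulus at most $j$. Since $\|\xi_\nu-\xi_{\nu+1}\|\le\pi/2\Delta$ for all real $\nu$, we get $\|J_bF_a-F_aJ_b\|\le\pi j/\Delta$.

Let $\hat w_a$ denote multiplication by the outcome of $F_a$. Then $\|(J_a-\hat w_a)F_a\|\le\Delta$. Moving $J_a$ past at most two later isometries gives
\[
\|(J_a-\hat w_a)F_zF_yF_x\|\le\Delta+2\pi j/\Delta\le11\sqrt j .
\]
Squaring and summing over $a$, we obtain
\begin{equation}\label{moment}
\sum_{\mathbf w}K_{\mathbf w}^\dagger\,|\mathbf J-\mathbf w|^2K_{\mathbf w}\le363\,j .
\end{equation}

The operator $H_{\mathbf w}=j-\mathbf n\cdot\mathbf J$ satisfies $0\le H_{\mathbf w}\le2j$, and
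\[
|\mathbf J-\mathbf w|^2=(j-|\mathbf w|)^2+j+2|\mathbf w|H_{\mathbf w}\ge jH_{\mathbf w}/8 .
\]
For the inequality, use the last term if $|\mathbf w|\ge j/2$, and the first term otherwise. Also $j-\mathbf n'\cdot\mathbf J\le H_{\mathbf w}+1$.

Given a unit vector $\psi\in V_j$, assign probability $|\la j,m|R_{\mathbf w}K_{\mathbf w}|\psi\ra|^2$ to $(\mathbf w,m)$. By (\ref{moment}), the mean of $h=j-m$ is at most $2905$, and the mean of $(j-|\mathbf w|)^2$ is at most $726\Delta^2$. By Markov's inequality, $\Gamma_j$ has probability at least $1/2$ for a suitable $C_0$.

Finally, put $\vartheta=\pi/4\Delta$. Then $\sin^2\vartheta\ge1/(16j)$ and $\cos^2\vartheta\ge e^{-2\vartheta^2}$. With the convention $0^0=1$, this gives
\[
|\la j,j|R_y(2\vartheta)|j,j-h\ra|^2=\binom{2j}h\sin^{2h}\vartheta\,\cos^{4j-2h}\vartheta\ge(8h)^{-h}e^{-\pi^2/2}.
\]
This is bounded below for $h\le C_0$, and so is $\lambda_j$. Hence $\sum_{\gamma\in\Gamma_j}|\la\phi_\gamma|\psi\ra|^2\ge c_1$.
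\end{proof}

\subsection*{Proof of Lemma \ref{align}}
Give the rotation $g=R_z(\beta_a)R_y(\beta_b)R_z(\beta_{a'})$ the probability $p_g=p_b/T^2$, and label it by $(a,b,a')$. For every operator $X$ on $V_j$,
\begin{equation}\label{twirl}
\sum_gp_g\,g^\dagger Xg=\frac{\Tr X}{2j+1}\,I .
\end{equation}
To see this, decompose the operators on $V_j$ into integer spins $l\le2j\le N$ under conjugation. The averages over $a$ and $a'$ leave only the matrix element of weights $(0,0)$, which is the Legendre polynomial $P_l(\cos\beta_b)$. By (\ref{quad}), its average vanishes for $l\ge1$.

Consider the cheap operator
\[
M=\sum_{g,m}\sqrt{p_g}\,|g,m\ra\otimes A_{\Delta(|m|)}\,\Pi_m\,g .
\]
By (\ref{twirl}), $M^\dagger M$ is a scalar $a_j^2$ on $V_j\otimes M_j$, namely
\[
a_j^2=\frac1{2j+1}\sum_m\big\|A_{\Delta(|m|)}|j,m\ra\big\|^2 .
\]
At least half of the weights satisfy $|m|\ge j/2$, so Lemma \ref{direction} gives $a_j^2\ge c_1/2$. The output is aligned with spin $j$, so $j$ can be read from its weight. The new registers have $O(\log N)$ qubits in total. Lemma \ref{amp} completes the proof. \qed

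\subsection*{Proof of Lemma \ref{pair}}
Put $\Delta=\Delta(j)$, which is of order $\sqrt{2j+1}$. We first prepare cheaply, controlled by $j$, a subnormalized vector $\sum_\gamma\alpha_\gamma|\gamma\ra$ with
\begin{equation}\label{alpha}
\alpha_\gamma\ge0\ \text{ for all }\gamma,\qquad \alpha_\gamma\ge c/\sqrt{2j+1}\ \text{ for }\gamma\in\Gamma_j .
\end{equation}

Let $(\mathbf w,m)\in\Gamma_j$. Let $w_a$ be a coordinate of largest modulus, let $y,y'$ be the other two, and put $z=\sqrt{\max(0,j^2-y^2-y'^2)}$. We claim that $\big||w_a|-z\big|=O(\Delta)$. If $|\mathbf w|>j/2$, this follows from
\[
|w_a^2-z^2|\le\big||\mathbf w|^2-j^2\big|\le3C_0\Delta|\mathbf w|
\quad\text{and}\quad |w_a|\ge|\mathbf w|/\sqrt3 .
\]
Otherwise $j\le2C_0\Delta$, and both $|w_a|$ and $z$ are $O(\Delta)$.

Thus $\gamma$ can be computed from the integers $y/\Delta$ and $y'/\Delta$, each in a range of size $O(\Delta)$, together with $O(1)$ further bits. These bits give $a$, the sign of $w_a$, the offset of $|w_a|/\Delta$ from $\lfloor z/\Delta\rfloor$, and $j-m$. Enlarge the ranges to powers of two and prepare the uniform superposition of all these data. Compute $\gamma$, and erase $y,y'$ using $\gamma$ and $a$. Then project the $O(1)$ further bits onto their uniform superposition. All contributions are nonnegative and of order $1/\Delta$, which proves (\ref{alpha}).

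Copy the label to obtain $\sum_\gamma\alpha_\gamma|\gamma\ra|\gamma\ra$, and project each of $P$ and $Q$ onto weight $j$. Apply $A_\Delta^\dagger$ to the first label and $P$. Apply its complex conjugate to the second label and $Q$. The spin decomposition can be chosen real, so these steps act as
\[
|j,j\ra|j,j\ra\mapsto\sum_\gamma\alpha_\gamma|\phi_\gamma\ra|\overline{\phi_\gamma}\ra .
\]
They annihilate all states orthogonal to the aligned ones of spin $j$, because $A_\Delta^\dagger$ begins with $\Lambda$.

Next apply $R_y(\pi)$ to $Q$, and then apply $\Lambda\Pi_0$ to $P\cup Q$. On $V_j\otimes V_j$, the last operator is $\lambda_0$ times the projection onto the singlet
\[
\Omega_j=\frac1{\sqrt{2j+1}}\sum_m|j,m\ra\otimes R_y(\pi)|j,m\ra .
\]
The whole procedure is therefore the cheap operator $a_j|\Omega_j\ra\big(\la j,j|\otimes\la j,j|\big)$, where
\[
a_j=\frac{\lambda_0}{\sqrt{2j+1}}\sum_\gamma\alpha_\gamma\|\phi_\gamma\|^2
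\ge\frac{\lambda_0c}{2j+1}\sum_{\gamma\in\Gamma_j}\|\phi_\gamma\|^2\ge\lambda_0\,c\,c_1 .
\]
The last step is the trace of the inequality in Lemma \ref{direction}. The number $a_j$ depends only on $j$ and $N$, and not on $P$ or $Q$. Since $j$ is held in a control register, Lemma \ref{amp} completes the proof. \qed

\end{document}
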